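\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\gr}{gr}

\title[The tautological ring in growing genus]{The tautological ring of $\overline{\mathcal M}_{g,n}$ when the genus grows linearly in $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
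We study the tautological ring of $\Mbar_{g,n}$ in the range $2\le g\le cn$, where $c>0$ is an absolute constant. We prove that its graded dimensions are asymptotically normal, with a variance coefficient depending only on the limit of $g/n$. We also prove that Pixton's conjecture, the injectivity of the cycle class map on tautological classes, and Gorenstein duality all hold up to a proportion $O(g/n^2)$ of the ring. An explicit sum over graphs gives the total dimension with relative error $O(\sqrt{g/n})$. The proofs require no knowledge of the cohomology of $\M_g$. They use the decomposition theorem for the forgetful morphism, an exact graph expansion of its direct image, and bounds on vanishing cycles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The tautological ring $R^*(\Mbar_{g,n})$ is the part of the Chow ring in which most enumerative computations take place. It is spanned by stable graphs decorated with $\kappa$ and $\psi$ classes \cite{GP}, but the relations among these generators are not understood. Pixton proposed a complete system \cite{Pi}, whose validity in cohomology was proved in \cite{PPZ}. An older proposal was that the ring satisfies Poincar\'e duality. This holds in genus zero and one \cite{Ke,Pe}, and Petersen and Tommasi showed that it fails in genus two \cite{PT}. See \cite{La} for a recent survey.

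Choi and Kiem approached these spaces asymptotically. They proved a Gaussian law for the Betti numbers of $\Mbar_{0,n}$ \cite{CK0}, and then for those of $\Mbar_{g,n}$ with $g$ fixed \cite{CK}. They also showed that in fixed genus almost all even cohomology is tautological, so that the tautological ring inherits the Gaussian law.

That argument treats the cohomology of $\M_g$ as a constant. By Harer and Zagier \cite{HZ}, this constant is at least $(2g)!$ up to an exponential factor, whereas decorated graphs account for only about $g!$ classes. When the genus is comparable to the number of markings, we must therefore separate the tautological ring from the rest of the cohomology. We do so for $g\le cn$, and ask:
\begin{enumerate}
\item whether the tautological classes are still normally distributed over the degrees;
\item how far the ring is from having the conjectured relations and the conjectured duality;
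\item how large it is.
\end{enumerate}

All coefficients are rational, and $\dd=3g-3+n$. Consider the vector space with basis the decorated stable graphs of type $(g,n)$, where the degree of the decoration at a vertex is at most the dimension of its moduli space. Let $\widetilde R^*_{g,n}$ be its quotient by the relations obtained by inserting a relation of $R^*(\Mbar_{h,d})$ at a vertex of genus $h\le1$. Let $G^*_{g,n}$ be the quotient of $R^*(\Mbar_{g,n})$ by the radical of its intersection pairing. There are surjections
\begin{equation}\label{eq:chain}
 \widetilde R^*_{g,n}\longrightarrow R^*(\Mbar_{g,n})\longrightarrow RH^*(\Mbar_{g,n})\longrightarrow G^*_{g,n},
\end{equation}
where $RH^*$ is the image in cohomology. The theorems below hold for a sufficiently small absolute constant $c>0$. Implied constants are independent of $g$ and $n$, as is the constant $C$, whose value may change.

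\subsection{Gaussian behavior}
Put $\nu=(3-e)/(6(e-2))$. This is the variance coefficient found in \cite{CK0,CK}.

\begin{maintheorem}[Central limit theorem]\label{thm:clt}
There is a positive function $v$ on $[0,c)$, with $v(\gamma)=\nu+O(\gamma)$, having the following property. Let $X_{g,n}$ take the value $k$ with probability proportional to the dimension of the degree $k$ part of any one of the spaces in \eqref{eq:chain}. If $g\ge2$, $n\to\infty$ and $g/n\to\gamma<c$, then
\[
 \frac{X_{g,n}-\dd/2}{\sqrt{v(\gamma)\,n}}
\]
converges in distribution to the standard Gaussian.
\end{maintheorem}

For $RH^*$ and fixed $g$, this is contained in \cite[Theorem~7.1]{CK}. Theorem~\ref{thm:clt} shows that the same law, with the same coefficient $\nu$, persists whenever $g=o(n)$.

\subsection{Relations and duality}
The two ends of \eqref{eq:chain} are very close to each other throughout the linear range.

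\begin{maintheorem}[Relations and duality]\label{thm:duality}
For $2\le g\le cn$,
\[
 \dim\widetilde R^*_{g,n}=\bigl(1+O(g/n^2)\bigr)\dim G^*_{g,n}.
\]
\end{maintheorem}

Thus the kernel of the cycle class map on $R^*(\Mbar_{g,n})$ and the radical of the intersection pairing each make up a proportion $O(g/n^2)$ of the ring. In genus at most one, all relations follow from the WDVV relation, Getzler's relation and the expressions for $\kappa$ and $\psi$ classes as boundary classes \cite{Ke,Pe}. These belong to Pixton's system. His conjecture therefore also holds up to a proportion $O(g/n^2)$, both in Chow and in cohomology.

\subsection{The dimension}
Let $T(z)$ be the power series with $T(0)=0$ and $(2-T)e^T-2=z$. Define
\begin{equation}\label{eq:main}
 M_{g,n}=n!\,[z^n]\;e^{(2-2g)T}\sum_\Gamma\frac{\prod_v\dim H^*(\Mbar_{0,d_v})}{|\Aut\Gamma|}\left(\frac T{1-T}\right)^{E(\Gamma)}.
\end{equation}
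The sum is over connected graphs of first Betti number $g$ whose valencies $d_v$ are at least three, and $E(\Gamma)$ is the number of edges.

\begin{maintheorem}[Dimension]\label{thm:dimension}
For $2\le g\le cn$, each space in \eqref{eq:chain} has total dimension $\bigl(1+O(\sqrt{g/n})\bigr)M_{g,n}$.
\end{maintheorem}

In fixed genus the trivalent graphs dominate \eqref{eq:main}, and one recovers the leading term in \cite{CK}.

Our results fall short of a theory for all $(g,n)$ in two respects. The constant $c$ is small, so we say nothing about $\Mbar_g$. Also, we do not determine the distribution of the full Betti numbers when $g$ is proportional to $n$.

\subsection{Method}
Let $Y_{g,n}\subset\Mbar_{g,n}$ be the closed locus of curves whose components all have geometric genus at most one. We show that the intersection form on $H_*(Y_{g,n})$ is almost nondegenerate, and that almost all tautological classes are supported on $Y_{g,n}$.

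By the decomposition theorem for $\pi:\Mbar_{g,n}\to\Mbar_g$, the radical of this form is controlled by the summands of $R\pi_*\Q$ that are not supported on $Y_{g,0}$. The link between supports and intersection forms is due to de Cataldo and Migliorini \cite{dCM}. Purity allows us to read off these summands from a class in a Grothendieck group, as Migliorini, Shende and Viviani did for Hilbert schemes of points on curves \cite{MSV}. The fibers of $\pi$ are described by the heavy/light substitution \cite{KSY} and the stable cores of \cite{CK}.

We rearrange this class into an exact sum over stable graphs. A rational vertex carries the constant sheaf, and an edge carries a series of size about $\sqrt{n/g}$ at the saddle point. A vertex of positive genus carries a class that we only need to bound. Vanishing cycles bound its contribution by the number of graphs it can degenerate to, times a constant for each missing edge. Each missing edge also costs a factor $\sqrt{g/n}$, so the expansion converges when $g/n$ is small.

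\subsection{Layout}
Section~\ref{sec:prelim} recalls the genus-zero series and estimates coefficients of their powers. Section~\ref{sec:graphs} estimates sums over graphs. Section~\ref{sec:sheaves} proves the expansion of the direct image. Theorems~\ref{thm:duality} and~\ref{thm:dimension} are proved in Section~\ref{sec:duality}, and Theorem~\ref{thm:clt} in Section~\ref{sec:clt}.

\section{Preliminaries}\label{sec:prelim}

From now on, $N=g-1$ and $\varepsilon=\sqrt{g/n}$.

\subsection{The genus-zero series}
Put $P_d(t)=\sum_kb_{2k}(\Mbar_{0,d})t^k$. The distribution with generating function $P_d(t)/P_d(1)$ is symmetric about $(d-3)/2$ and has variance $\sigma_d^2=O(d)$ \cite{CK0}. Let
\[
 \varphi=z+\sum_{m\ge2}P_{m+1}(t)\frac{z^m}{m!},\qquad T=\log(1+\varphi),\qquad W=\frac{e^{(t-1)T}-1}{t-1},
\]
\[
 \cC=\frac1{1-W},\qquad \cD=1+\frac{e^{(t+1)T}-1}{t+1},\qquad \cE=e^{(t-1)T}\cC-1=\frac{tW}{1-W}.
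\]
We use the following facts from \cite[Section~3.2, Remark~3.7 and the proof of Theorem~4.1]{CK}. The series $T$ is the inverse of
\[
 \Lambda(w,t)=\frac{t^2e^w-t^2-e^{tw}+1}{t(t-1)},
\]
and $\cC=\partial_z\varphi$. For complex $t$ near $1$, the only singularity of $T$ on $|z|\le|\rho(t)|$ is
\[
 \rho(t)=t^{1/(t-1)}-1-t^{-1}.
\]
Near it, $T$ is holomorphic in $t$ and $\sqrt{1-z/\rho(t)}$. The function $1-W$ has a simple zero in the latter variable, and no other zero on the closed disc. Put $\rho=\rho(1)=e-2$. Then
\[
 \log\bigl(\rho/\rho(e^s)\bigr)=s/2+\nu s^2/2+O(s^3).
\]
At $t=1$, the series $T$ has nonnegative coefficients, $T(\rho)=1$, and $\cE=T/(1-T)=\cC-1$.

\begin{lemma}\label{lem:symmetry}
Let $t=e^{i\vartheta}$ and $z=\rho(t)\zeta$ with $|\zeta|<1$. Write $T_0,\cE_0$ for the values at $\vartheta=0$ and the same $\zeta$. There are continuous functions $a,b$ on $|\zeta|\le1$, real on the real axis, such that, uniformly in $\zeta$,
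\begin{gather*}
 \rho(t)^{-1}=\rho^{-1}t^{1/2}e^{-\nu\vartheta^2/2+O(\vartheta^4)},\qquad
 \cE=\cE_0\,t^{1/2}e^{-a(\zeta)\vartheta^2/2+O(\vartheta^4)},\\
 (1+t)T=2T_0+b(\zeta)\vartheta^2/2+O(\vartheta^4).
\end{gather*}
\end{lemma}

\begin{proof}
The identity $\Lambda(tw,1/t)=t\Lambda(w,t)$ gives $T(tz,1/t)=tT(z,t)$, and $\rho(1/t)=t\rho(t)$. It follows that $t^{1/2}\rho(t)$, $t^{-1/2}\cE$ and $(1+t)T$ are even in $\vartheta$ for fixed $\zeta$. The functions $T$ and $\cE\sqrt{1-\zeta}/\zeta$ extend continuously to $|\zeta|\le1$ and are holomorphic for small complex $\vartheta$. The second has no zeros. Now apply Taylor's formula.
\end{proof}

\subsection{Coefficients of large powers}
In this subsection $t=1$. For $2N\le E\le3N$, put
\[
 f=e^{-2NT/E}\cE,\qquad I(E)=[z^n]f^E.
\]
The series $f$ has nonnegative coefficients, because $e^{-\theta w}/(1-w)$ does for $\theta\le1$. Let $r=r_E\in(0,\rho)$ solve $Erf'(r)=nf(r)$, and put $\delta=1-r/\rho$. The singular expansion gives $\delta\asymp\varepsilon^2$ and $f(r)\asymp\varepsilon^{-1}$. For $0\le m\le E$, let
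\[
 J(E,m)=\frac{r^{-n}}{2\pi}\int_{-\pi}^{\pi}\bigl|e^{-2NT}\cE^{E-m}\bigr|(re^{i\phi})\,d\phi.
\]

\begin{lemma}\label{lem:powers}
Let $N\ge N_0$, a sufficiently large absolute constant, and let $g\le cn$. Then
\[
 I(E)\asymp f(r)^Er^{-n}\delta E^{-1/2},\qquad
 J(E,m)\le C^{m+1}I(E)\cdot\begin{cases}\varepsilon^m,&m\le N,\\ \varepsilon^{m-2},&m>N.\end{cases}
\]
For fixed $m$ and $N\to\infty$, the range $|\phi|\ge\delta N^{-1/4}$ contributes $o(\varepsilon^mI(E))$ to $J(E,m)$.
\end{lemma}

\begin{proof}
Put $F(y)=f(re^{i\delta y})/f(r)$. As $\delta\to0$, this function tends to $(1-iy)^{-1/2}$ with all derivatives, locally uniformly in $y$. The bound $|f(z)|\le C|1-z/\rho|^{-1/2}$ gives $|F(y)|\le C|y|^{-1/2}$ for $|y|\le\pi/\delta$. Use the latter fact for large $|y|$ and the former for bounded $|y|$. For small $c$ we obtain
\begin{equation}\label{eq:decay}
 |F(y)|\le(1+y^2)^{-1/8}\qquad(|y|\le\pi/\delta).
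\end{equation}
Cauchy's formula reads
\[
 I(E)=f(r)^Er^{-n}\frac{\delta}{2\pi}\int_{-\pi/\delta}^{\pi/\delta}F(y)^Ee^{-in\delta y}\,dy.
\]
The linear term of the logarithm of the integrand vanishes by the choice of $r$. The second derivative of $\log F$ at $0$ is close to $-1/2$, and its third derivative is bounded nearby. With \eqref{eq:decay}, Laplace's method gives the first estimate.

Since $|T|\le1$, we have $|e^{-2NT}\cE^{E-m}|\le e^m|f|^{E-m}$. If $m\le N$, then $E-m\ge E/2$. Integrating \eqref{eq:decay} gives the bound on $J$ and the last assertion. If $m>N$, use $|f|\le f(r)$. This loses a factor $\sqrt E/\delta\le C^m\varepsilon^{-2}$.
\end{proof}

\section{Sums over graphs}\label{sec:graphs}

\subsection{Counting graphs}
A \emph{profile} is an ordered list $\ell=((h_1,d_1),\ldots,(h_k,d_k))$, possibly empty, with $1\le h_i\le g$ and $2h_i-2+d_i>0$. Put
\[
 H=\sum_i(h_i-1),\qquad D=\sum_id_i,\qquad m=3H+D.
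\]
There are at most $C^m$ profiles with given $m$.

An \emph{$\ell$-graph} is a possibly disconnected graph with two kinds of vertices. It has $k$ labeled \emph{special} vertices, of genera $h_i$ and valencies $d_i$, whose half-edges are labeled. It also has $V$ unlabeled \emph{rational} vertices, of valencies $d_v\ge3$. We require that its number $E$ of edges satisfy $E-V+H=N$. For a connected graph, this says that the genus is $g$. Automorphisms preserve all labels. In terms of the \emph{excess} $j=\sum_v(d_v-3)$ of the rational vertices,
\begin{equation}\label{eq:VE}
 V=2N-j-2H-D,\qquad E=3N-j-m.
\end{equation}

Give such a graph the weight $\prod_vP_{d_v}(1)/|\Aut\Gamma|$, the product being over rational vertices. By pairing half-edges, we see that the total weight of the $\ell$-graphs of excess $j$ is
\begin{equation}\label{eq:wick}
 w(\ell,j)=\frac{(2E-1)!!}{6^V\,V!}\,[u^j]U(u)^V,\qquad U(u)=\sum_{i\ge0}\frac{6P_{i+3}(1)}{(i+3)!}u^i.
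\end{equation}
The series $U$ has constant term $1$ and radius of convergence $\rho>1/2$. Write $w_j=w(\emptyset,j)$.

\begin{lemma}\label{lem:count}
We have $w(\ell,j)\le C^mN^{-H}w_j$ and $w_j\le C^Nw_0$. For $N\ge N_0$, connected graphs contribute at least half of $w_j$.
\end{lemma}

\begin{proof}
We may assume $V\ge0$. Put $V_0=2N-j$ and $E_0=3N-j\ge N$. The first bound follows from
\[
 [u^j]U^V\le[u^j]U^{V_0},\qquad \frac{V_0!}{V!}\le(2N)^{2H+D},\qquad
 \frac{(2E_0-1)!!}{(2E-1)!!}\ge\frac{E_0!}{E!}\ge(N/e)^m.
\]
The second follows from the same factorial estimates and $[u^j]U^{V_0}\le2^jU(1/2)^{V_0}$.

The last statement is the usual connectivity estimate for random pairings, as in \cite{Wo}. Fix the valencies. A given set of vertices with $2s\le E$ half-edges is paired with itself with probability $\binom Es/\binom{2E}{2s}\le\binom Es^{-1}$. Such a set contains at most $2s/3$ of the at most $2E/3$ vertices. With $L=(E/s)^s(E/(E-s))^{E-s}$, there are at most $L^{2/3}$ such sets, and $\binom Es\ge L/\sqrt{8s}$. So the probability of being disconnected is at most $\sum_{1\le s\le E/2}\sqrt{8s}\,(s/E)^{s/3}$. This tends to zero.
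\end{proof}

\subsection{Admissible sums}
Fix a constant $K$. An \emph{admissible sum} is a sum, over all profiles $\ell$ and all $\ell$-graphs $\Gamma$, of terms
\begin{equation}\label{eq:admissible}
 \frac{n!\prod_vP_{d_v}(t)}{|\Aut\Gamma|}\,[z^n]\;u_\Gamma(T,t)\,e^{-(1+t)NT}\cE^{E}.
\end{equation}
Here $u_\Gamma$ is entire in $T$, and
\[
 |u_\Gamma|\le K^m\prod_ih_i!\qquad\text{for }|T|\le2,\ |t|=1.
\]
We also allow sums defined only at $t=1$. In that case up to $D$ of the factors $\cE$ may be replaced by $1+\cE$. Only finitely many values of $K$ will occur, and $c$ is chosen after them.

\begin{proposition}\label{prop:sums}
Let $2\le g\le cn$. Then $M_{g,n}>0$. In an admissible sum at $t=1$:
\begin{enumerate}
\item the terms with $\ell\ne\emptyset$ have total absolute value $O(\varepsilon M_{g,n})$;
\item the terms with some $h_i\ge2$ have total absolute value $O(gn^{-2}M_{g,n})$.
\end{enumerate}
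\end{proposition}

\begin{proof}
Fix $0<\eta<1/2$ smaller than the value of $uU'(u)/U(u)$ at $u=1/2$. Enlarge $N_0$ so that $\eta N_0\ge12$.

\emph{Bounded genus.} If $N<N_0$, the number of terms is bounded. By singularity analysis \cite[Theorem~VI.4]{FS}, a term is $O(n!\rho^{-n}n^{E/2-1})$, and it is $O(n!\rho^{-n}n^{-3/2})$ if $E=0$. Also $M_{g,n}\asymp n!\rho^{-n}n^{3N/2-1}$. In case (1) we have $m\ge1$. In case (2) we have $m\ge4$, except for the profile $((2,0))$. A graph with that profile is either disconnected, or has $g=2$ and $E=0$. All sums in this paper are supported on connected graphs, and we make this part of the definition of admissibility. Both claims follow.

\emph{Large genus.} Let $N\ge N_0$. Apply Cauchy's formula on the circle of radius $r_{3N-j}$ if $j\le\eta N$, and of radius $r_{3N}$ otherwise. On these circles $|1+\cE|=|\cE/T|\le C|\cE|$. By \eqref{eq:VE} and Lemma~\ref{lem:powers}, a term with $j\le\eta N$ is bounded by
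\begin{equation}\label{eq:mu}
 \mu(\Gamma)=\frac{n!\prod_vP_{d_v}(1)}{|\Aut\Gamma|}\,C^{m+1}\varepsilon^{m^*}I(3N-j)\prod_ih_i!,
\end{equation}
where $m^*=m$ for $m\le N$ and $m^*=m-2$ otherwise. Put
\[
 M'=n!\sum_{j\le\eta N}w_jI(3N-j).
\]
We have $h!\le hN^{h-1}$ for $1\le h\le g$, and $h!\le hN^{h-2}$ if also $h\ge2$. By Lemma~\ref{lem:count}, the sum of $\mu(\Gamma)$ over all graphs with a given $m$, connected or not, is at most
\begin{equation}\label{eq:total}
 C^{m+1}\varepsilon^{m^*}M'.
\end{equation}
The part with some $h_i\ge2$ satisfies this bound with an extra factor $1/N$. Summing over $m\ge1$ gives $O(\varepsilon M')$. Summing the second bound over $m\ge4$ gives $O(\varepsilon^4M'/N)=O(gn^{-2}M')$.

For $j>\eta N$, use $w_j\le C^Nw_0$ and the bound on $J(3N,j+m)$. These terms, including those with $\ell=\emptyset$, contribute at most $C^N\varepsilon^{\eta N-2}M'$. For small $c$, this is again $O(gn^{-2}M')$.

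Finally, $M_{g,n}$ is the sum over connected graphs with $\ell=\emptyset$ and $u_\Gamma=1$. Its terms with $j\le\eta N$ are positive. By Lemma~\ref{lem:count}, they add up to a number between $M'/2$ and $M'$. Hence $M_{g,n}\asymp M'$.
\end{proof}

\section{The direct image under the forgetful morphism}\label{sec:sheaves}

We use mixed Hodge modules \cite{Sa} on Deligne--Mumford stacks \cite{Tu}. For a stable graph $\Gamma$ of type $(h,d)$, let
\[
 \xi_\Gamma:\Mbar_\Gamma=\prod_v\Mbar_{g_v,d_v}\longrightarrow\Mbar_{h,d}
\]
be the gluing morphism. The corresponding locally closed stratum is $\M_\Gamma=[\prod_v\M_{g_v,d_v}/\Aut\Gamma]$.

Let $\mathbb V_v$ be the first cohomology of the universal curve at $v$. Call a variation on $\M_\Gamma$ \emph{standard} if its pullback to $\prod_v\M_{g_v,d_v}$ is a sum of Tate twists of summands of variations $\boxtimes_v\mathbb V_v^{\otimes r_v}$. Let $\mathsf K_{h,d}$ be the span of the extensions by zero of standard variations, inside the rational Grothendieck group of mixed Hodge modules on $\Mbar_{h,d}$. The variable $t$ acts as $\Q(-1)$. These groups are preserved by the operations $\xi_{\Gamma*}\boxtimes_v$.

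\subsection{An exact graph expansion}
Let $\pi_n:\Mbar_{h,d+n}\to\Mbar_{h,d}$ forget the last $n$ markings, and put
\[
 \mathcal K_{h,d}=\sum_{n\ge0}[R\pi_{n*}\Q]\frac{z^n}{n!}\in\mathsf K_{h,d}[[z]].
\]
On $\M_\Gamma$, let $[C^\circ]$ be the alternating sum of the compactly supported cohomology of the smooth unmarked locus of the universal curve. For $\sigma\in\Aut\Gamma$, let $p(\sigma)$ count the edges with both half-edges fixed, and let $q(\sigma)$ count the reversed edges.

Let $\Pi_{k,l}$ be the permutation representation of $\Aut\Gamma$ on sequences of $k+l$ distinct edges, of which the first $k$ are oriented. The character of
\begin{equation}\label{eq:chi}
 \chi_\alpha=\sum_{k,l\ge0}\frac{((\alpha-\cD)/2)^k(\cD-1)^l}{k!\,l!}\,\Pi_{k,l}
\end{equation}
is $\sigma\mapsto\alpha^{p(\sigma)}\cD^{q(\sigma)}$. Define $\mathcal F_{h,d}(\alpha)$ to be the class whose restriction to each stratum is $\exp(T[C^\circ])\otimes\chi_\alpha$. Finally, put
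\[
 \mathcal G_{h,d}=e^{(d+(1+t)(h-1))T}\,\mathcal F_{h,d}\bigl(e^{(1-t)T}\bigr).
\]

\begin{proposition}\label{prop:expansion}
We have $\mathcal G_{0,d}=[\Q]$, and
\[
 \mathcal K_{h,d}=(\cC e^{-T})^d\,e^{(1+t)(1-h)T}\sum_\Gamma\frac{\cE^{E(\Gamma)}}{|\Aut\Gamma|}\;\xi_{\Gamma*}\bigl(\boxtimes_v\mathcal G_{g_v,d_v}\bigr),
\]
where $\Gamma$ runs over the stable graphs of type $(h,d)$.
\end{proposition}

\begin{proof}
We first recall the computation of the fibers from \cite{KSY} and \cite[Section~3]{CK}. Suppose the new markings are light, and count them by a variable $w$. Markings on $C^\circ$ contribute $\exp(w[C^\circ])$. The others lie on Losev--Manin chains inserted at the nodes and at the $d$ old markings. By \cite[Lemma~3.6]{CK}, the series of such chains is $\cC$, and the series of traces of their reversal is $\cD$, both with $w$ in place of $T$. An edge moved by $\sigma$ contributes $1$ to the trace, since it carries no label in an assignment fixed by $\sigma$.

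Now stratify by coincidences among the light markings. The heavy fiber is obtained by replacing each nonempty set of coincident markings with a marking or a rational tail. This replaces $e^w-1$ by $\varphi$, hence $w$ by $T$. These stratifications are relative to $\M_\Gamma$, so
\begin{equation}\label{eq:fiber}
 \mathcal K_{h,d}=\cC^d\,\mathcal F_{h,d}(\cC).
\end{equation}

Next we claim that
\begin{equation}\label{eq:binomial}
 \mathcal F_{h,d}(\alpha+y)=\sum_\Gamma\frac{y^{E(\Gamma)}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\bigl(\boxtimes_v\mathcal F_{g_v,d_v}(\alpha)\bigr).
\end{equation}
Restrict to a stratum $\M_{\Gamma'}$. Normalizing nodes does not change $C^\circ$, so $\exp(T[C^\circ])$ is a common factor, and it remains to compare characters of $\Aut\Gamma'$. A point of the fiber of $\xi_\Gamma$ consists of a set $S$ of edges of $\Gamma'$ and an isomorphism from $\Gamma$ to the contraction of the other edges. It is fixed by $\sigma$ exactly when $\sigma$ fixes all half-edges of $S$. The character on the right is therefore
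\[
 \sum_s\binom{p(\sigma)}s y^s\alpha^{p(\sigma)-s}\cD^{q(\sigma)}=(\alpha+y)^{p(\sigma)}\cD^{q(\sigma)}.
\]
This proves \eqref{eq:binomial}.

Take $\alpha=e^{(1-t)T}$ and $y=\alpha\cE$, so that $\alpha+y=\cC$. The stated expansion follows from \eqref{eq:fiber}, \eqref{eq:binomial} and the identities $\sum_vd_v=2E+d$ and $\sum_v(g_v-1)=h-1-E$. In genus zero there are no automorphisms, and $[C^\circ]=1+t-d+(t-1)E$ on a stratum with $E$ edges. This gives $\mathcal G_{0,d}=[\Q]$.
\end{proof}

\subsection{Bounds on the locus of small genera}
Recall that $Y_{h,d}$ is the union of the strata whose vertices all have genus at most one. Put $\kappa_{h,d}=h!\,d!$. The \emph{rank} of a complex is the largest total dimension of a stalk.

\begin{lemma}\label{lem:stalks}
Let $F$ be a complex of rank at most $s$ on $\Mbar_{h,d}$, constructible for the stratification by stable graphs.
\begin{enumerate}
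\item $\sum_{\M_\Gamma\subset Y_{h,d}}\dim H^*_c(\M_\Gamma,F)\le C^{h+d}\kappa_{h,d}\,s$.
\item The direct sum of all simple constituents of the perverse cohomology sheaves of $F$ has rank at most $3^{3h-3+d}s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\M_{g_v,d_v}\times\mathbb R_{>0}^{d_v}$ has an $S_{d_v}$-equivariant decomposition into orbifold cells. The cells are indexed by ribbon graphs of genus $g_v$ with $d_v$ labeled faces and valencies at least three \cite{Ko}. Taking products and quotients decomposes a real vector bundle over $\M_\Gamma$. Each cell contributes at most $s$ to compactly supported cohomology. By the Thom isomorphism, it suffices to count cells.

For $g_v\le1$ there are at most $C^{d_v}$ unlabeled ribbon graphs \cite{BC}. Number the faces of each one. A cell is then specified by $C^{h+d}$ choices and a graph with a linear order on the half-edges at each vertex. Cut $b\le h$ edges of this graph to obtain a tree. There are at most $C^{h+d}$ unlabeled trees with such orders. There are $\binom{2b+d}{d}d!\,(2b-1)!!$ ways to label the legs and restore the cut edges. This proves (1).

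(2) In a local chart, the stratification is given by $E\le3h-3+d$ coordinate hyperplanes. For a subset $S$ of these coordinates, apply vanishing cycles in the coordinates of $S$ and nearby cycles in the others. Call the stalk of the result $\Phi_S$. Up to shift, $\Phi_S$ is exact on perverse sheaves constructible for this stratification. Hence $\dim\Phi_S(F)$ is the sum of $\dim\Phi_S$ over the simple constituents.

For such complexes, nearby cycles in a coordinate are the restriction to a parallel hyperplane. The triangles relating restriction, nearby cycles and vanishing cycles therefore give $\dim\Phi_S(F)\le2^{|S|}s$. They also bound the stalk of each constituent $F'$ by $\sum_S\dim\Phi_S(F')$. Summing over $F'$ and $S$ gives $3^Es$.
\end{proof}

\subsection{Three linear functionals}
For a simple Hodge module $F$ of weight $w$ on $\Mbar_{h,d}$, put
\[
 \beta(F)=(-1)^w\dim H^*(Y_{h,d},F).
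\]
Put $\beta_0(F)=\beta(F)$ if $F$ is supported on $Y_{h,d}$, and $\beta_0(F)=0$ otherwise. Extend both linearly to the Grothendieck group. They specialize $t$ to $1$.

A pure complex of weight zero is a sum of complexes $F[-w]$ with $F$ simple of weight $w$. The two signs then cancel. By the decomposition theorem and proper base change,
\begin{equation}\label{eq:beta}
 \beta(R\pi_{n*}\Q)=\dim H^*(Y_{h,d+n}).
\end{equation}
In the same way, $\beta_0(R\pi_{n*}\Q)$ is the total dimension of the cohomology of the summands supported on $Y_{h,d}$.

The third functional $\tau:\mathsf K_{h,d}\to\Q[t^{\pm1}]$ discards the cusp forms at each elliptic vertex. It vanishes on strata outside $Y_{h,d}$. On a stratum in $Y_{h,d}$, decompose the pullback of a standard variation into isotypic parts $(\boxtimes_v\operatorname{Sym}^{k_v}\mathbb V_v)\otimes L$. Here $L$ is constant of Tate type, and $k_v=0$ if $g_v=0$. In
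\[
 \bigoplus\ \bigotimes_v\gr^WH_c^*(\M_{g_v,d_v},\operatorname{Sym}^{k_v}\mathbb V_v)\otimes L,
\]
keep the even weights in each factor and take $\Aut\Gamma$-invariants. The value of $\tau$ is the resulting Euler characteristic, with weight $2k$ recorded by $t^k$. The Leray spectral sequence, applied at each vertex separately, gives
\begin{equation}\label{eq:tau}
 \tau(R\pi_{n*}\Q)=\tau\bigl(\Q_{\Mbar_{h,d+n}}\bigr).
\end{equation}

\begin{corollary}\label{cor:expansion}
For $\lambda\in\{\beta,\beta_0,\tau\}$,
\begin{equation}\label{eq:lambda}
 \lambda(\mathcal K_{h,d})=(\cC e^{-T})^d\,e^{(1+t)(1-h)T}\sum_\Gamma\frac{\cE^{E(\Gamma)}}{|\Aut\Gamma|}\prod_v\lambda(\mathcal G_{g_v,d_v}),
\end{equation}
with $t=1$ in the first two cases. We have $\lambda(\mathcal G_{0,d})=P_d(t)$. Each $\lambda(\mathcal G_{h,d})$ is entire in $T$ and continuous in $(T,t)$ for $|t|=1$, and
\[
 |\lambda(\mathcal G_{h,d})|\le C^{h+d}h!\,d!\qquad(|T|\le2,\ |t|=1).
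\]
In particular, $n![z^n]\lambda(\mathcal K_{g,0})$ is an admissible sum.
\end{corollary}

\begin{proof}
Each functional is multiplicative under $\xi_{\Gamma*}\boxtimes_v$. For $\tau$ this follows from its definition. For $\beta$ and $\beta_0$, let the $F_v$ be simple. Since $\xi_\Gamma$ is finite, $\xi_{\Gamma*}\boxtimes_vF_v$ is a sum of simple modules whose weight is the sum of the weights. Their support is the image of the product of the supports. Now use $\xi_\Gamma^{-1}(Y_{h,d})=\prod_vY_{g_v,d_v}$ and the K\"unneth formula. Proposition~\ref{prop:expansion} gives \eqref{eq:lambda} and the value in genus zero.

Expand the exponential in $\mathcal G_{h,d}$ and use \eqref{eq:chi}. Both $\dim H_c^*(C^\circ)$ and the number of edges are $O(h+d)$. So $\mathcal G_{h,d}=\sum_ix_i[F_i]$, where each $F_i$ is a direct sum of extensions by zero of standard variations, and
\[
 \sum_i|x_i|\operatorname{rank}F_i\le C^{h+d}\qquad(|T|\le2,\ |t|=1).
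\]
This series converges locally uniformly for all $T$. Lemma~\ref{lem:stalks}(1) bounds $\tau(F_i)$. The same bound, applied to the direct sum in Lemma~\ref{lem:stalks}(2), bounds $\beta(F_i)$ and $\beta_0(F_i)$.

Finally, label the $k$ vertices of positive genus and their half-edges in \eqref{eq:lambda}. This divides each term by $k!\prod_id_i!$ and puts it in the form \eqref{eq:admissible}.
\end{proof}

\section{Relations and duality}\label{sec:duality}

Write $Y=Y_{g,n}$ and $\pi:\Mbar_{g,n}\to\Mbar_g$. Put
\[
 Q(t)=\tau(R\pi_*\Q),\qquad e_{g,n}=(\beta-\beta_0)(R\pi_*\Q).
\]
The functionals $\beta$ and $\beta_0$ agree in genus at most one. Corollary~\ref{cor:expansion} and Proposition~\ref{prop:sums} therefore give
\begin{equation}\label{eq:estimates}
 Q(1)=(1+O(\varepsilon))M_{g,n},\qquad e_{g,n}=O(gn^{-2}M_{g,n}).
\end{equation}

\subsection{The homology of the locus of small genera}
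Let $\mathcal I$ be the category of stable graphs of type $(g,n)$ with all vertex genera at most one. Its morphisms are contractions, including isomorphisms. The simplicial stack with terms $\coprod_{\Gamma_0\to\cdots\to\Gamma_p}\Mbar_{\Gamma_0}$ maps to $Y$. Its fiber over a curve with graph $\Gamma$ is the nerve of the category of morphisms out of $\Gamma$. This category has an initial object, so the fiber is contractible. Cohomological descent and purity \cite{De} give
\begin{equation}\label{eq:descent}
 \gr^W_{-q}H_{p+q}(Y)=\colim_pH_q(\Mbar_\Gamma),
\end{equation}
where $\colim_p$ is the $p$th derived colimit over $\mathcal I$.

Write $H_*(\Mbar_\Gamma)=\mathcal T(\Gamma)\oplus\mathcal T'(\Gamma)$. The first summand is the tensor product of the even homology of the vertices, and the second is the sum of the other K\"unneth components. In a morphism of $\mathcal I$, at most one elliptic vertex maps to any given vertex. So this is a decomposition of functors. The lowest weight part of $H_*(Y)$ is thus
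\[
 A\oplus A',\qquad A=A_{g,n}=\colim\mathcal T,\qquad A'=\colim\mathcal T'.
\]

In genus at most one, the tautological ring maps isomorphically onto the even cohomology \cite{Ke,Pe}. Gluing therefore defines a map
\begin{equation}\label{eq:AtoR}
 A\longrightarrow\widetilde R^*_{g,n}.
\end{equation}
Its image is spanned by the decorated graphs with no vertex of genus at least two. Let $A_k$ be the part of $A$ in homological degree $2k$.

\begin{proposition}\label{prop:radical}
The radical of the intersection form on $A$ has dimension at most $e_{g,n}$, and
\[
 \sum_k\bigl|\dim A_k-[t^k]Q\bigr|\le e_{g,n}.
\]
\end{proposition}

\begin{proof}
Let $i:Y_{g,0}\to\Mbar_g$ be the inclusion. The intersection form on $H_*(Y)$ is the map
\[
 H_{2\dd-k}(Y)=H^k(i^!R\pi_*\Q)\longrightarrow H^k(i^*R\pi_*\Q)=H^k(Y).
\]
It respects a decomposition of $R\pi_*\Q$, and it is an isomorphism on every summand supported on $Y_{g,0}$. By \eqref{eq:beta}, its rank is at least $\dim H_*(Y)-e_{g,n}$.

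The form factors through $H_*(\Mbar_{g,n})$, which is pure. By strictness, $H_*(Y)$ and $A\oplus A'$ have the same image there, so the form has the same rank on both. Hence the radical on $A\oplus A'$ has dimension at most $e_{g,n}$. The codimension of $A\oplus A'$ in $H_*(Y)$ is also at most $e_{g,n}$.

The pullback of a tautological class to $\Mbar_\Gamma$ has tautological K\"unneth factors \cite{GP}. It therefore pairs to zero with $\mathcal T'(\Gamma)$. So $A$ is orthogonal to $A'$, which proves the first claim.

For the second, we show that
\begin{equation}\label{eq:Q}
 Q(t)=\sum_{p,k}(-1)^p\,t^k\dim\colim_p\mathcal T_{2k}.
\end{equation}
Filter the complex computing the derived colimit by the number of edges of the last graph in a chain. The piece belonging to $\Gamma$ is given by the $\Aut\Gamma$-coinvariants of a cone. This is the cone of the map to $\mathcal T(\Gamma)$ from the derived colimit over proper degenerations of $\Gamma$. It is the tensor product of the corresponding cones for the vertices. By the descent argument above, the cone at $v$ computes the even weight pieces of the Borel--Moore homology of $\M_{g_v,d_v}$. The right side of \eqref{eq:Q} is therefore $\tau(\Q_{\Mbar_{g,n}})$, which equals $Q$ by \eqref{eq:tau}.

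By \eqref{eq:descent}, the terms with $p>0$ have total dimension at most the codimension of $A\oplus A'$. This proves the second claim.
\end{proof}

\subsection{Vertices of higher genus}
\begin{proposition}\label{prop:higher}
The cokernel of \eqref{eq:AtoR} has dimension $O(gn^{-2}M_{g,n})$.
\end{proposition}

\begin{proof}
Set $t=1$. In a decorated graph, call the vertices of genus at least two \emph{black}, and delete them. The rest falls into connected pieces. We regard a marking on a black vertex, or an edge between black vertices, as a piece of genus zero. Modulo the relations of $\widetilde R^*$, the other pieces of a given type span a quotient of the corresponding space $A_{h,k}\subset H_*(Y_{h,k})$.

Consider pieces of genus $h$ attached along $d$ half-edges. The exponential generating series of their dimensions is bounded coefficientwise by
\[
 B_{0,1}=\varphi,\qquad B_{0,2}=\cC,\qquad B_{h,d}=\beta(\mathcal K_{h,d})\quad(2h-2+d>0),
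\]
by \eqref{eq:beta}. Call the pieces of type $(0,1)$ \emph{tails}. They contain markings, so they are distinguishable.

A black vertex of genus $h$ with $s$ tails and $d$ other half-edges has at most $C^{h+d+s}$ decorations. With its tails, it contributes at most
\[
 \sum_sC^{h+d+s}\varphi^s/s!=C^{h+d}e^{C\varphi}.
\]
Order the black vertices and their other half-edges arbitrarily. The dimension of the cokernel is then at most
\[
 n!\,[z^n]\sum_{((h_i,d_i))}\ \prod_iC^{h_i+d_i}e^{C\varphi}\ \sum\ \prod_{\text{blocks}}B_{h,d}.
\]
The outer sum is over nonempty lists with all $h_i\ge2$. The inner sum is over partitions of the $\sum_id_i$ half-edges into blocks, each with a genus and none of type $(0,1)$, such that the result is connected of genus $g$.

Insert \eqref{eq:lambda} for each stable block, and label the new vertices of positive genus and their half-edges. We obtain a sum over $\ell$-graphs, whose special vertices are the black vertices followed by the new ones. A profile can be divided in this way in at most $m+1$ ways. Edges at black vertices carry $\cC=1+\cE$, and the other edges carry $\cE$. By additivity of the genus, the exponential factors multiply to $e^{-2NT}e^{xT}$ with $x=O(m)$. So this is an admissible sum in which every term has some $h_i\ge2$. Apply Proposition~\ref{prop:sums}(2).
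\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:duality} and~\ref{thm:dimension}]
Let $\mathcal R^*$ be any space in \eqref{eq:chain}. The kernel of $A\to\mathcal R^*$ lies in the radical of the intersection form. Its cokernel is a quotient of that of \eqref{eq:AtoR}. Propositions~\ref{prop:radical} and~\ref{prop:higher}, together with \eqref{eq:estimates}, give
\begin{equation}\label{eq:close}
 \sum_k\bigl|\dim\mathcal R^{\dd-k}-[t^k]Q\bigr|=O(gn^{-2}M_{g,n}).
\end{equation}
Both theorems follow from this and the estimate for $Q(1)$ in \eqref{eq:estimates}.
\end{proof}

\section{The Gaussian limit}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
We may pass to subsequences. If $g$ is constant, the statement for $RH^*$ is \cite[Theorem~7.1]{CK}, and Theorem~\ref{thm:duality} transfers it to the other spaces. So let $g\to\infty$ and $g/n\to\gamma$.

Fix $s\in\mathbb R$, and put $\vartheta=s/\sqrt n$ and $t=e^{i\vartheta}$. By \eqref{eq:close} and L\'evy's continuity theorem, it suffices to prove that
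\begin{equation}\label{eq:goal}
 t^{-\dd/2}Q(t)=e^{-v(\gamma)s^2/2}\,Q(1)+o(M_{g,n}).
\end{equation}
Constants may now depend on $s$.

\emph{Reduction to a fixed profile.} Write $Q=\sum_\Gamma Q_\Gamma$ as an admissible sum. Compute $Q_\Gamma(t)$ on the circle used in Proposition~\ref{prop:sums}, multiplied by $\rho(t)/\rho$. We have $|P_d(t)|\le P_d(1)$. By Lemma~\ref{lem:symmetry}, the bounds of that proof remain valid up to one constant factor.

The terms with $j>\eta N$ thus contribute $o(M_{g,n})$. By \eqref{eq:total}, those with $m>m_0$ contribute $O(2^{-m_0}M_{g,n})$. We may therefore fix the profile $\ell$ and assume $j\le\eta N$.

\emph{A single graph.} Put $\zeta_j=r_{3N-j}/\rho$ and
\[
 \omega_\Gamma(\vartheta)=\prod_vt^{-(d_v-3)/2}\frac{P_{d_v}(t)}{P_{d_v}(1)},
\]
the product being over rational vertices. By the last assertion of Lemma~\ref{lem:powers}, we may replace $a(\zeta)$ and $b(\zeta)$ by their values at $\zeta_j$, with error $o(\mu(\Gamma))$. For connected $\Gamma$, the function $u_\Gamma$ depends only on $\ell$ and is uniformly continuous. Since $n+E+j=\dd-m$, Lemma~\ref{lem:symmetry} gives, uniformly in $\Gamma$,
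\begin{equation}\label{eq:single}
 t^{-\dd/2}Q_\Gamma(t)=\omega_\Gamma(\vartheta)\exp\left(-\frac{s^2}2\Bigl(\nu+\frac{Ea(\zeta_j)+Nb(\zeta_j)}n\Bigr)\right)Q_\Gamma(1)+o(\mu(\Gamma)).
\end{equation}
The function $\omega_\Gamma$ is the characteristic function of a centered variable of variance $\sum_v\sigma_{d_v}^2=O(g)$. If $\gamma=0$, the factor in front of $Q_\Gamma(1)$ tends to $e^{-\nu s^2/2}$. Since $\sum_\Gamma\mu(\Gamma)=O(M_{g,n})$, this proves \eqref{eq:goal} with $v(0)=\nu$.

Now let $\gamma>0$. We show that this factor has a limit independent of $\ell$, outside a set of graphs of total $\mu$-weight $o(M_{g,n})$. To bound this weight, we may include disconnected graphs.

\emph{Concentration of the excess.} The graphs of excess $j$ have total weight $O(n!\,w_jI(3N-j))$. With $E_0=3N-j$ and $V_0=2N-j$, define
\begin{align*}
 \Psi(j)={}&E_0\log\frac{2E_0}e-V_0\log\frac{6V_0}e+\inf_{0<u\le1/2}\bigl(V_0\log U(u)-j\log u\bigr)\\
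 &+\inf_{0<r<\rho}\bigl(E_0\log\cE(r)-2NT(r)-n\log r\bigr),
\end{align*}
where the series are taken at $t=1$. By \eqref{eq:wick} and Lemma~\ref{lem:powers},
\[
 \log\bigl(w_jI(3N-j)\bigr)\le\Psi(j)+O(\log n).
\]
Equality holds up to $O(\log n)$ when $j/N$ is bounded away from zero. Indeed, the infimum over $u$ is attained in the interior by the choice of $\eta$, and the local limit theorem applies to $[u^j]U^{V_0}$.

Both infima are concave in $j$. The first two terms have second derivative
\[
 1/E_0-1/V_0\le-1/(6N).
\]
Moreover, $(\Psi(j)-N\log n)/n$ is a continuous function of $j/n$ and $N/n$. For $N/n=\gamma$, it has a unique maximizer $x_\gamma\in[0,\eta\gamma]$. This maximizer is positive, because the slope at zero is infinite. Hence $j/n=x_\gamma+o(1)$ outside a set of weight $o(M_{g,n})$. It follows that $E/n$ and $\zeta_j$ converge to limits depending only on $\gamma$.

\emph{Concentration of the valencies.} Fix such a $j$. By \eqref{eq:wick}, the numbers $d_v-3$ are distributed as $V$ independent variables with generating function $x\mapsto U(ux)/U(u)$, conditioned to have sum $j$. Choose $u<1/2$ so that their mean is $j/V$. Then $u$ converges to a positive limit depending only on $\gamma$.

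The conditioning event has probability $\asymp n^{-1/2}$, and the variables have exponential tails. Since $\sigma_d^2=O(d)$, Chernoff's bound shows that, with conditional probability $1-o(1)$,
\[
 \max_vd_v\le\log^2n,\qquad \frac1n\sum_v\sigma_{d_v}^2=y_\gamma+o(1),
\]
where $y_\gamma=O(\gamma)$ depends only on $\gamma$. For these graphs, Taylor's formula gives $\omega_\Gamma(\vartheta)\to e^{-y_\gamma s^2/2}$.

Summing \eqref{eq:single} now proves \eqref{eq:goal}, with
\[
 v(\gamma)=\nu+y_\gamma+(3\gamma-x_\gamma)\,a(\zeta_\gamma)+\gamma\,b(\zeta_\gamma),
\]
where $\zeta_\gamma$ is the limit of $\zeta_j$. The functions $a$ and $b$ are bounded, so $v(\gamma)=\nu+O(\gamma)$. This is positive for small $c$.
\end{proof}

\end{document}
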